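\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\T{\mathcal T}
\newcommand\To{{\mathcal T_o}}
\newcommand\G{\mathcal G}
\newcommand\B{\mathcal B}
\newcommand\LL{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{NLS ground states on metric trees: mass threshold, symmetry and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the questions left open by Dovetta, Serra and Tilli on mass-constrained NLS ground states on homogeneous metric trees. For every subcritical power, ground states exist if and only if the mass is at least a strictly positive threshold. On the rooted tree they are always radial, and they are unique for all but countably many masses. On the unrooted tree radial symmetry depends on the parameters: for large masses ground states are centred at the midpoint of an edge, while for bounded masses and powers close to $2$ they are centred at a vertex. The main tools are a Poincar\'e--Sobolev inequality at the bottom of the spectrum and a stability property of decreasing radial solutions.
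\end{abstract}

\section{Introduction}

The existence of ground states for the nonlinear Schr\"odinger (NLS) energy on a noncompact metric graph depends on the geometry of the graph at infinity. Graphs with finitely many edges were studied in \cite{AST1,AST2}, and the square grid in \cite{ADST}. Homogeneous trees were first considered by Dovetta, Serra and Tilli \cite{DST}. On these graphs the spectrum of the Laplacian is bounded away from zero, and the usual symmetrization arguments are not available.

Fix an integer $b\ge2$. Let $\T$ be the tree whose edges have length one and whose vertices have degree $b+1$. Let $\To$ be the corresponding rooted tree, whose root $o$ has degree one. For $\G=\T$ or $\G=\To$, $p\in(2,6)$ and $\mu>0$, set
\[
E(u)=\frac12\int_\G|u'|^2-\frac1p\int_\G|u|^p,\qquad
\LL_\G(\mu)=\inf\big\{E(u):u\in H^1(\G),\ \|u\|_2^2=\mu\big\}.
\]
A minimizer is called a \emph{ground state} of mass $\mu$. Up to a change of sign, which we always make, a ground state is strictly positive. For some multiplier $\lambda$ it solves
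\begin{equation}\label{ode}
-u''+\lambda u=u^{p-1}
\end{equation}
on every edge, with the Kirchhoff condition at every vertex (the outgoing derivatives sum to zero). On both trees the bottom of the spectrum is (see \cite{SS,EFK,DST})
\[
\lambda_1=\inf_{u\ne0}\frac{\|u'\|_2^2}{\|u\|_2^2}=\theta^2,\qquad \theta=\arccos\frac{2\sqrt b}{b+1}.
\]

It is shown in \cite{DST} that $\LL_\G$ is concave, that $\LL_\G(\mu)\le\frac12\lambda_1\mu$, and that
\[
\mu^*_\G=\max\big\{\mu\ge0:\LL_\G(\mu)=\tfrac12\lambda_1\mu\big\}
\]
is finite. Ground states exist for $\mu>\mu^*_\G$ and do not exist for $0<\mu<\mu_\G^*$. The main theorem of \cite{DST} also gives $\mu_\G^*>0$ when $p\ge4$, and existence at $\mu=\mu^*_\G$ when $p>4$. The remaining exponents are left open there. Our first result covers all of them.

\begin{theorem}[mass threshold]\label{thm1}
Let $\G=\T$ or $\G=\To$, and $p\in(2,6)$. Then $\mu_\G^*>0$, and a ground state of mass $\mu>0$ exists if and only if $\mu\ge\mu^*_\G$. Moreover $\mu^*_{\To}<\mu^*_\T$.
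\end{theorem}

The other problem raised in \cite{DST} is whether ground states are \emph{radial}, that is, functions of the distance from the root of $\To$ or from some vertex of $\T$. Let $\LL_{\G,r}(\mu)$ be the infimum of $E$ over radial functions of mass $\mu$. By \cite[Theorem 1.4]{DST}, $\LL_{\G,r}(\mu)\le\frac12\lambda_1\mu$, and this infimum is attained for large $\mu$. The answer to the symmetry problem is different on the two trees.

\begin{theorem}[rooted tree]\label{thm2}
Let $p\in(2,6)$. Every ground state on $\To$ is radial and strictly decreasing, and $\LL_{\To}=\LL_{\To,r}$. For each $\lambda>-\lambda_1$, equation \eqref{ode} with Kirchhoff conditions has at most one positive radial solution in $H^1(\To)$. The ground state of mass $\mu\ge\mu^*_{\To}$ is unique whenever $\LL_{\To}$ is differentiable at $\mu$, hence for all but countably many $\mu$.
\end{theorem}

\begin{theorem}[unrooted tree]\label{thm3}
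Let $p\in(2,6)$. Every ground state $u$ on $\T$ has exactly one maximum point $x_0$. On each component of $\T\setminus\{x_0\}$, $u$ is a strictly decreasing function of the distance from $x_0$. Moreover:
\begin{itemize}
\item[(i)] if $\mu$ is large enough (depending on $p$ and $b$), then $x_0$ is the midpoint of an edge and $u$ depends only on the distance from $x_0$. In particular no ground state is radial, and $\LL_\T(\mu)<\LL_{\T,r}(\mu)$;
\item[(ii)] for every $\bar\mu>0$ there is $p_0>2$ such that, if $p\in(2,p_0)$, then $\mu^*_\T<\bar\mu$ and every ground state of mass $\mu\in[\mu^*_\T,\bar\mu]$ is radial about a vertex.
\end{itemize}
\end{theorem}

Thus, for $p$ close to $2$, both kinds of symmetry occur as the mass varies.

\begin{remark}
Two finer questions are not settled here. Outside the regimes (i) and (ii), we do not know whether $x_0$ is always either a vertex or a midpoint. We also do not know whether the exceptional set of masses in Theorem \ref{thm2} is empty.
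\end{remark}

Theorem \ref{thm1} follows from the next inequality, whose case $q=\infty$ is \cite[Theorem 1.5]{DST}. The range of exponents is optimal, since the case $q=2$ is false by the definition of $\lambda_1$.

\begin{theorem}[Poincar\'e--Sobolev inequality]\label{thm4}
Let $\G=\T$ or $\G=\To$. For every $q\in(2,\infty]$ there is $C=C(q,b)>0$ such that
\begin{equation}\label{PS}
R(u):=\int_\G|u'|^2-\lambda_1\int_\G|u|^2\ge C\|u\|_q^2\qquad\forall u\in H^1(\G).
\end{equation}
\end{theorem}

This is the analogue of an inequality of Mancini and Sandeep on hyperbolic space \cite{MS}, where symmetry and uniqueness of positive solutions are also established. Its discrete core belongs to the Kunze--Stein phenomenon on trees (see \cite{CMS}), and related weighted estimates for radial potentials are in \cite{EFK}. We give a short direct proof.

The main new ingredient in the symmetry results is Proposition \ref{key}: a radial solution on $\To$ that decreases from the root is stable under perturbations vanishing at the root. This replaces rearrangements. We combine it with two known ideas. One is the comparison principle for stable solutions of convex problems (see \cite{Du}). The other is the use of the Morse index to obtain symmetry, as in Pacella \cite{Pa}.

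The closest later work on trees that we know of is \cite{DDGST}, which proves the existence of action ground states for all $p>2$ and $\lambda>-\lambda_1$. The passage from uniqueness at fixed $\lambda$ to uniqueness for all but countably many masses follows \cite{DST2}. Part (ii) of Theorem \ref{thm3} was suggested by the sharp two-point logarithmic Sobolev inequality of \cite{DS}, although the proof does not use it.

\medskip
Section \ref{sec2} contains the proofs of Theorems \ref{thm4} and \ref{thm1}. Section \ref{sec3} develops the comparison and stability tools. These are applied to $\To$ in Section \ref{sec4} and to $\T$ in Section \ref{sec5}.

\medskip
\noindent{\bf Notation.} Functions are real valued, and $\|\cdot\|_q$ is the $L^q$ norm. The results of \cite{DST} are quoted with the numbering of the arXiv version. They are written for $b=2$ and, as noted there, hold for every $b$.

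\section{The Poincar\'e--Sobolev inequality and the mass threshold}\label{sec2}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Joining $b+1$ copies of a function on $\To$ at the root reduces the claim to $\G=\T$. By density we may assume that $u$ has compact support.

Write $u=\hat u+z$, where $-\hat u''=\theta^2\hat u$ on each edge and $z$ vanishes at all vertices. This is possible because $\theta<\pi$. Integration by parts gives $R(u)=R(\hat u)+R(z)$. Since $\|z\|_2$ and $\|z\|_\infty$ are at most $\|z'\|_2$,
\begin{equation}\label{zest}
R(z)\ge(1-\theta^2/\pi^2)\|z'\|_2^2\ge(1-\theta^2/\pi^2)\|z\|_q^2 .
\end{equation}

An edge $[v,w]$ contributes to $R(\hat u)$ the amount
\[
\frac\theta{\sin\theta}\Big(\cos\theta\,\big(u(v)^2+u(w)^2\big)-2u(v)u(w)\Big).
\]
Fix an end of $\T$, and let $w^*$ be the neighbour of the vertex $w$ in the direction of that end. The map $w\mapsto w^*$ is $b$-to-one, and each edge equals $[w,w^*]$ for exactly one $w$. Since $(b+1)\cos\theta=2\sqrt b$, summing over the edges gives
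\[
R(\hat u)=\frac{\theta\sqrt b}{\sin\theta}\sum_w k(w)^2,\qquad k(w):=u(w)-b^{-1/2}u(w^*).
\]
On the set of vertices, the $\ell^q$ norm of $w\mapsto u(w^*)$ is $b^{1/q}\|u\|_{\ell^q}$. Hence
\[
\big(1-b^{\frac1q-\frac12}\big)\|u\|_{\ell^q}\le\|k\|_{\ell^q}\le\|k\|_{\ell^2},
\]
and the factor on the left is positive because $q>2$. On each edge $|\hat u|$ is bounded by a fixed multiple of its largest endpoint value. Therefore $\|\hat u\|_q^2\le C'\|u\|_{\ell^q}^2\le C''R(\hat u)$. Together with \eqref{zest}, this proves \eqref{PS}.
\end{proof}

Besides the results recalled in the Introduction, we need the following facts from \cite[Lemma 2.2, Proposition 3.2, Lemma 2.3]{DST}.
\begin{itemize}
\item[(a)] If $u$ has mass $\mu$, then $\|u'\|_2^2\le4E(u)+C\mu^{\frac{p+2}{6-p}}$.
\item[(b)] If a minimizing sequence of mass $\mu>0$ satisfies $\liminf_n\|u_n\|_\infty>0$, then a ground state of mass $\mu$ exists.
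\item[(c)] If a ground state of mass $\mu>0$ exists on $\T$, then $\LL_{\To}(\mu)<\LL_\T(\mu)$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $u_n$ be a ground state of mass $\mu_n=\mu^*_\G+1/n$. By \eqref{PS} with $q=p$,
\[
0\ge E(u_n)-\tfrac12\lambda_1\mu_n=\tfrac12R(u_n)-\tfrac1p\|u_n\|_p^p\ge\tfrac C2\|u_n\|_p^2-\tfrac1p\|u_n\|_p^p .
\]
Thus there is $\delta>0$, independent of $n$, such that
\[
\delta\le\|u_n\|_p^p\le\mu_n\|u_n\|_\infty^{p-2}.
\]
By (a), $u_n$ is bounded in $H^1$, hence in $L^\infty$. It follows that $\mu^*_\G>0$ and that $\liminf_n\|u_n\|_\infty>0$.

The functions $(\mu^*_\G/\mu_n)^{1/2}u_n$ have mass $\mu_\G^*$ and energy at most $\frac12\lambda_1\mu^*_\G+o(1)=\LL_\G(\mu^*_\G)+o(1)$. So (b) gives a ground state of mass $\mu^*_\G$. Finally, (c) yields $\LL_{\To}(\mu^*_\T)<\frac12\lambda_1\mu^*_\T$, which means that $\mu^*_{\To}<\mu^*_\T$.
\end{proof}

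\section{Comparison and stability of solutions}\label{sec3}

Given $\lambda$ and a positive function $u$, set
\[
Q(\varphi)=\int(\varphi'^2+\lambda\varphi^2),\qquad L_u(\varphi)=Q(\varphi)-(p-1)\int u^{p-2}\varphi^2 .
\]
A subscript on $Q$ indicates the domain of integration. We first recall that ground states of the energy also minimize the action \cite{DST3,JL}, in the form that we need.

\begin{lemma}\label{action}
Let $u$ be a ground state on $\G$ with multiplier $\lambda$, and let $P=\|u\|_p^p$. Then $\lambda>-\lambda_1$, $Q(u)=P$, and
\begin{align}
Q(\varphi)&\ge P^{1-2/p}\|\varphi\|_p^2&&\text{for all }\varphi\in H^1(\G),\label{quot}\\
L_u(\varphi)&\ge0&&\text{for all }\varphi\in H^1(\G)\text{ with }\textstyle\int_\G u^{p-1}\varphi=0.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{ode} with $u$ gives $Q(u)=P$. The functional $J(\varphi)=\frac12Q(\varphi)-\frac1p\|\varphi\|_p^p$ equals $E(\varphi)+\frac12\lambda\mu$ on functions of mass $\mu$. In particular
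\begin{equation}\label{Ju}
0<\big(\tfrac12-\tfrac1p\big)P=J(u)=\LL_\G(\mu)+\tfrac12\lambda\mu\le\tfrac12(\lambda_1+\lambda)\mu ,
\end{equation}
so $\lambda>-\lambda_1$. Every $\varphi\ne0$ has a multiple of mass $\mu$. Hence
\[
J(u)\le\max_{s>0}J(s\varphi)=\big(\tfrac12-\tfrac1p\big)\big(Q(\varphi)/\|\varphi\|_p^2\big)^{\frac p{p-2}},
\]
which is \eqref{quot}. Applying \eqref{quot} to $u+s\varphi$ and expanding to second order in $s$ gives \eqref{second}.
\end{proof}

In the rest of this section $\lambda>-\lambda_1$ is fixed. A \emph{branch} of $\T$ at a vertex $v$ is the closure of a component of $\T\setminus\{v\}$. The branches of $\To$ are $\To$ itself and, for each vertex $v\neq o$, the closures of the $b$ components of $\To\setminus\{v\}$ that do not contain $o$. Every branch is a copy of $\To$.

A \emph{solution on a branch} $\B$ with root $v$ is a positive $u\in H^1(\B)$ that satisfies \eqref{ode} on the edges and the Kirchhoff condition at all vertices other than $v$. If $u_\B'(v)$ denotes its derivative at $v$ in the direction of $\B$, then
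\begin{equation}\label{parts}
Q_\B(u)=\int_\B u^p-u(v)\,u'_\B(v).
\end{equation}
We call $u$ \emph{stable} on $\B$ if $L_u(\varphi)\ge0$ for all $\varphi\in H^1(\B)$ with $\varphi(v)=0$. This is the case if $(p-1)u^{p-2}\le\lambda+\lambda_1$ on $\B$. Since $H^1$ functions vanish at infinity, a ground state is stable on every branch that lies outside a sufficiently large ball.

\begin{lemma}[comparison]\label{comp}
Let $u,\tilde u$ be solutions on $\To$. If $u$ is stable and $u(o)\le\tilde u(o)$, then $u\le\tilde u$. Consequently, stable solutions are radial, and two stable solutions with the same value at the root coincide.
\end{lemma}

\begin{proof}
The function $\varphi=(u-\tilde u)^+$ vanishes at $o$. If $\varphi\not\equiv0$, the two equations and the strict convexity of $s\mapsto s^{p-1}$ give
\[
Q(\varphi)=\int(u^{p-1}-\tilde u^{p-1})\varphi<(p-1)\int u^{p-2}\varphi^2,
\]
contrary to stability. For radiality, take $\tilde u=u\circ\sigma$, with $\sigma$ an arbitrary isometry of $\To$ onto itself.
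\end{proof}

A radial solution on a branch is described by its \emph{profile} $U(t)$, where $t\ge0$ is the distance from the root. Put $\rho(t)=b^{\lfloor t\rfloor}$. A profile is positive and continuous, it solves \eqref{ode} between consecutive integers, and
\[
U'(j^-)=b\,U'(j^+)\quad(j\ge1),\qquad\int_0^\infty\rho\,(U'^2+U^2)<\infty .
\]
Thus $\rho U'$ is continuous and $(\rho U')'=\rho(\lambda U-U^{p-1})$. If $U$ is a profile, so is $U(\cdot+1)$.

\begin{lemma}\label{ham}
Let $U$ be a profile. On $(j,j+1)$,
\begin{equation}\label{H}
\tfrac12U'^2+\tfrac1pU^p-\tfrac\lambda2U^2=\frac{b^2-1}2\sum_{i>j}U'(i^+)^2 .
\end{equation}
At every zero of $U'$ one has $U^{p-2}>\lambda$. If $U'(t_0)\le0$, then $U'<0$ on $(t_0,\infty)$.
\end{lemma}

\begin{proof}
The left side of \eqref{H} is a constant $H_j$ on $(j,j+1)$, and $H_j\to0$ because $U\in H^1(\R^+)$. The jump condition gives $H_{i-1}-H_i=\frac12(b^2-1)U'(i^+)^2$, and \eqref{H} follows.

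At a zero of $U'$ we obtain $U^{p-2}\ge p\lambda/2$, whence $U^{p-2}>\lambda$. So $\rho U'$ is strictly decreasing near each of its zeros. This proves the last claim.
\end{proof}

We write $W(U,\tilde U)=\rho\,(U'\tilde U-U\tilde U')$ for the Wronskian.

\begin{lemma}\label{wr}
Let $U_1\ge U_2\ge U_3$ be profiles. Then
\begin{equation}\label{W}
W(U_1,U_2)(t)=\int_t^\infty\rho\,U_1U_2\big(U_1^{p-2}-U_2^{p-2}\big),
\end{equation}
so that $U_2/U_1$ is nonincreasing. The ratio $(U_2-U_3)/(U_1-U_2)$ is nonincreasing on every interval where $U_1>U_2$.
\end{lemma}

\begin{proof}
The Wronskian is continuous and integrable on $\R^+$, and its derivative is minus the integrand in \eqref{W}. This gives \eqref{W}.

The differences $D_i=U_i-U_{i+1}$ satisfy $(\rho D_i')'=\rho(\lambda-q_i)D_i$, where $q_1\ge(p-1)U_2^{p-2}\ge q_2$ by the mean value theorem. Hence $W(D_1,D_2)'=-\rho(q_1-q_2)D_1D_2\le0$. Being integrable and nonincreasing, $W(D_1,D_2)$ is nonnegative, which is the last claim.
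\end{proof}

We come to the central result of this section. The derivative of a profile solves the linearized equation on each edge, but with the wrong vertex conditions. The proof shows that its values at the vertices still form a discrete supersolution for the right conditions.

\begin{proposition}\label{key}
A radial solution on $\To$ whose profile satisfies $U'(0)\le0$ is stable.
\end{proposition}

\begin{proof}
By Lemma \ref{ham}, $\gamma:=-U'$ is positive for $t>0$. Hence the potential $V=\lambda-(p-1)U^{p-2}$ is increasing. On each interval $(j,j+1)$ we have $\gamma''=V\gamma$. Put $g_j=\gamma(j^+)$, so that $g_0\ge0$. For $j\ge1$,
\[
g_j>0,\qquad\gamma(j^-)=b\,g_j,\qquad\gamma'(j^-)=\gamma'(j^+),
\]
the last equality because $\gamma'=U^{p-1}-\lambda U$.

The first Dirichlet eigenvalue of $-d^2/dt^2+V$ on $(j,j+1)$ is strictly positive. To see this, test the eigenvalue equation with $\gamma$, which is positive on $(j,j+1]$. We can therefore define $\alpha_j,\beta_j,\delta_j$ by
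\begin{equation}\label{form}
\min\Big\{\int_j^{j+1}(\psi'^2+V\psi^2):\psi(j)=A,\ \psi(j+1)=B\Big\}=\alpha_jA^2-2\beta_jAB+\delta_jB^2 .
\end{equation}
The minimizer is the unique solution of $\psi''=V\psi$ with these boundary values, and it satisfies
\begin{equation}\label{dtn}
-\psi'(j)=\alpha_jA-\beta_jB,\qquad\psi'(j+1)=\delta_jB-\beta_jA .
\end{equation}
For $(A,B)=(0,1)$ the minimizer has no interior zero, again by the positivity of the first eigenvalue. Hence $\beta_j=\psi'(j)>0$.

Let $j\ge1$. Reflection about $t=j$ turns the minimizer on $(j,j+1)$ with data $(1,0)$ into a competitor on $(j-1,j)$ with data $(0,1)$. Since $V$ is increasing, we obtain
\begin{equation}\label{refl}
\delta_{j-1}\le\alpha_j .
\end{equation}
On $(j,j+1)$ the function $\gamma$ has boundary values $(g_j,b\,g_{j+1})$. By \eqref{dtn}, the continuity of $\gamma'$ at $j$ reads
\begin{equation}\label{dual}
(\alpha_j+b\,\delta_{j-1})\,g_j=b\,\beta_jg_{j+1}+\beta_{j-1}g_{j-1}.
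\end{equation}

Now let $\varphi\in H^1(\To)$ have compact support and $\varphi(o)=0$. Consider an edge $[v,w]$ whose endpoints are at distances $j$ and $j+1$ from $o$. By \eqref{form} and Young's inequality, its contribution to $L_u(\varphi)$ is at least
\[
\Big(\alpha_j-\beta_j\frac{g_{j+1}}{g_j}\Big)\varphi(v)^2+\Big(\delta_j-\beta_j\frac{g_j}{g_{j+1}}\Big)\varphi(w)^2,
\]
where the first term is omitted if $j=0$. Sum over all edges. By \eqref{dual} and \eqref{refl}, a vertex at distance $j\ge1$ from $o$ receives the coefficient
\[
b\,\alpha_j+\delta_{j-1}-\frac{b\,\beta_jg_{j+1}+\beta_{j-1}g_{j-1}}{g_j}=(b-1)(\alpha_j-\delta_{j-1})\ge0 .
\]
Thus $L_u(\varphi)\ge0$, and the general case follows by density.
\end{proof}

\section{The rooted tree: proof of Theorem \ref{thm2}}\label{sec4}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $u$ be a ground state on $\To$. We first show that
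\begin{equation}\label{down}
u'_\B(v)\le0\qquad\text{for every branch $\B$ with root $v$.}
\end{equation}
For $\B=\To$ this is the Kirchhoff condition at $o$. Otherwise $P_\B:=\int_\B u^p<P$. Since $\B$ is a copy of $\To$, we may apply \eqref{quot} to the restriction of $u$ to $\B$. By \eqref{parts},
\[
P_\B-u(v)u'_\B(v)=Q_\B(u)\ge P^{1-2/p}P_\B^{2/p}>P_\B ,
\]
and \eqref{down} follows.

Next we show that $u$ is stable on every branch, by downward induction on the distance of its root from $o$. This holds when the distance is large. Let $\B$ be a branch with first edge $[v,w]$, and suppose that $u$ is stable on the $b$ branches rooted at $w$. By Lemma \ref{comp}, $u$ is radial on each of them, with the same profile. So $u$ is radial on $\B$. By \eqref{down} and Proposition \ref{key}, it is stable on $\B$.

In particular $u$ is radial on $\To$, and it is strictly decreasing by Lemma \ref{ham}. This gives $\LL_{\To}(\mu)=\LL_{\To,r}(\mu)$ for $\mu\ge\mu^*_{\To}$. For smaller masses both levels equal $\frac12\lambda_1\mu$.

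Now let $U_1,U_2$ be profiles with the same $\lambda$ and with $U_1'(0)=U_2'(0)=0$. Suppose, say, that $U_1(0)\ge U_2(0)$. By Proposition \ref{key} and Lemma \ref{comp}, $U_1\ge U_2$. Then \eqref{W} at $t=0$ forces $U_1=U_2$.

Finally, let $u$ be a ground state of mass $\mu$, and suppose that $\LL_{\To}$ is differentiable at $\mu$. The function $\nu\mapsto E(\sqrt{\nu/\mu}\,u)-\LL_{\To}(\nu)$ is nonnegative and vanishes at $\nu=\mu$. Differentiating there gives $\lambda=-2\LL_{\To}'(\mu)$. So all ground states of mass $\mu$ have the same multiplier, and therefore coincide. Being concave, $\LL_{\To}$ is differentiable outside a countable set.
\end{proof}

\begin{remark}
The proof of radiality uses only the equation and \eqref{quot}, and does not need $p<6$. Hence, for every $p>2$ and $\lambda>-\lambda_1$, the action ground state on $\To$ obtained in \cite{DDGST} is radial, and unique up to sign.
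\end{remark}

\section{The unrooted tree: proof of Theorem \ref{thm3}}\label{sec5}

We begin with a description that holds for every mass. It contains the first part of Theorem \ref{thm3}.

\begin{proposition}\label{struct}
Let $u$ be a ground state on $\T$. One of the following alternatives holds.
\begin{itemize}
\item[(V)] $u$ is radial about a vertex, with a strictly decreasing profile.
\item[(E)] There is an edge $[v,w]$ with these properties. On the branch at $v$ containing $w$, $u$ is radial with a profile $X$. On the other $b$ branches at $v$, it is radial with a common profile $Y$. Setting $Z=X(\cdot+1)$, one has
\begin{equation}\label{XYZ}
X\ge Y\ge Z,\qquad X(0)=Y(0),\qquad X'(0)=-b\,Y'(0)>0,\qquad Z'(0)<0 .
\end{equation}
\end{itemize}
In case (E), $u$ has a unique maximum point, interior to $[v,w]$, and it decreases strictly along every ray issuing from that point.
\end{proposition}

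\begin{proof}
At each vertex, $u$ is unstable on at most one branch. Otherwise $L_u$ would be negative definite on a two-dimensional space, contradicting \eqref{second}. If $u$ is stable on all the branches at some vertex, Lemma \ref{comp} shows that it is radial about that vertex. The Kirchhoff condition gives $U'(0)=0$, and (V) follows from Lemma \ref{ham}.

Otherwise every vertex $v$ has exactly one unstable branch. Let $s(v)$ be the neighbour of $v$ in that branch. If $s(s(v))\ne v$ for all $v$, the iterates of $s$ run along a ray. This produces unstable branches outside every ball, which is impossible. So there is an edge $[v,w]$ with $s(v)=w$ and $s(w)=v$. We label its endpoints so that $u(v)\ge u(w)$.

The $b$ branches at $v$ that do not contain $w$ are stable, so they carry a common profile $Y$. Likewise, the $b$ branches at $w$ that do not contain $v$ carry a common stable profile $Z$. Thus $u$ is radial on the branch at $v$ containing $w$, with a profile $X$ such that $Z=X(\cdot+1)$. This branch is unstable, so $X'(0)>0$ by Proposition \ref{key}. Exchanging the roles of $v$ and $w$ gives $X'(1^-)<0$.

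The remaining relations in \eqref{XYZ} follow from the Kirchhoff condition and Lemma \ref{comp}. The last statement follows from Lemma \ref{ham}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}(i)]
Let $\mu\to\infty$. Testing with multiples of a fixed function shows that $\LL_\T(\mu)/\mu\to-\infty$. By \eqref{Ju}, $\lambda\to\infty$, uniformly among ground states of mass $\mu$. Set
\[
S=\inf_{\varphi\in H^1(\R)\setminus\{0\}}\frac{\int_\R(\varphi'^2+\varphi^2)}{\|\varphi\|_p^2}>0,\qquad
N_\lambda=\big(S\lambda^{\frac12+\frac1p}\big)^{\frac p{p-2}}=S^{\frac p{p-2}}\lambda^{\frac12+\frac2{p-2}} .
\]
By scaling, $Q_\R(\varphi)\ge N_\lambda^{1-2/p}\|\varphi\|_p^2$ on the real line, with optimal constant. Rescale compactly supported near-optimizers for $S$ so that they fit in one edge. Then \eqref{quot} gives $P\le(1+o(1))N_\lambda$.

Let $\Gamma\subset\T$ be a geodesic line through the maximum point $x_0$. Then $\T$ is the union of $\Gamma$ and of branches $\B$ attached to it. On each of these $u$ decreases, so $Q_\B(u)\ge\int_\B u^p$ by \eqref{parts}. Since $Q(u)=P$, we get $Q_\Gamma(u)\le\int_\Gamma u^p$. The inequality on the line now yields $Q_\Gamma(u)\ge N_\lambda$.

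Each vertex $v\in\Gamma$ is the origin of a half-line that meets $\Gamma$ only at $v$. On that half-line $\int(u'^2+\lambda u^2)\ge\sqrt\lambda\,u(v)^2$. Therefore
\[
\sqrt\lambda\,u(v)^2\le P-Q_\Gamma(u)\le o(N_\lambda),\qquad\text{that is,}\qquad u(v)^{p-2}=o(\lambda).
\]
For large $\mu$ this excludes (V), since in that case $u(x_0)^{p-2}>\lambda$ by Lemma \ref{ham}. So (E) holds, and $(p-1)Y^{p-2}\le\lambda$ everywhere.

The function $D=Y-Z\ge0$ then satisfies
\[
(\rho D')'=\rho\big(\lambda D-(Y^{p-1}-Z^{p-1})\big)\ge0 .
\]
Since $D\to0$ at infinity, $D'\le0$. Thus $Y'\le Z'<0$. Applying \eqref{H} to the edge $[v,w]$, first from $v$ and then from $w$, we find
\[
\sum_{i\ge0}Z'(i^+)^2=\sum_{i\ge0}Y'(i^+)^2 .
\]
Hence $D'(0)=0$. As $\rho D'$ is nondecreasing and nonpositive, it vanishes identically, and $Y=Z$.

It follows that $X(0)=X(1)$ and $X'(0)=-X'(1^-)$, so $X(t)=X(1-t)$ on $[0,1]$. Therefore $x_0$ is the midpoint of $[v,w]$, and $u$ depends only on the distance from $x_0$. A function radial about a vertex cannot have its only maximum at a midpoint. Since $\LL_{\T,r}(\mu)$ is attained for large $\mu$, we conclude that $\LL_\T(\mu)<\LL_{\T,r}(\mu)$.
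\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}(ii)]
Choose $\varphi$ of mass $\bar\mu$ with $R(\varphi)<\bar\mu$. As $p\downarrow2$,
\[
E(\varphi)-\tfrac12\lambda_1\bar\mu\to\tfrac12\big(R(\varphi)-\bar\mu\big)<0 .
\]
Hence $\mu^*_\T<\bar\mu$ for $p$ close to $2$.

Suppose now that, along a sequence $\eps=p-2\downarrow0$, there are ground states of mass $\mu\le\bar\mu$ of type (E). By applying isometries we may keep the edge $[v,w]$ fixed. We omit the index of the sequence, pass to subsequences freely, and put $h=\frac12\log b$. We shall show that the limit is symmetric about the midpoint of $[v,w]$, and that this contradicts \eqref{second}.

\medskip\noindent\emph{Step 1: the limit problem.}
Let $M=\max u$. From $E(u)\le\frac12\lambda_1\mu$ we get $\|u'\|_2^2\le\mu(\lambda_1+M^\eps)$. Since $M^2\le\|u\|_2\|u'\|_2$, it follows that $M^4\le\bar\mu^2(\lambda_1+M^\eps)$. So $M$ and $M^\eps$ are bounded. Moreover
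\[
0<(\lambda+\lambda_1)\mu\le Q(u)=P\le M^\eps\mu .
\]
Thus $\lambda$ is bounded, and $M^\eps-\lambda\to k$ for some $k\ge\lambda_1$.

By \eqref{ode}, $u/M$ converges in $C^1$ of every edge to a function $\phi\ge0$ with $\max\phi=1$. This function solves $-\phi''=k\phi$ with Kirchhoff conditions, so $\phi>0$. Testing its equation with $\varphi^2/\phi$, for compactly supported $\varphi$, gives $\|\varphi'\|_2^2\ge k\|\varphi\|_2^2$. Therefore $k=\lambda_1=\theta^2$.

Consider a continuous solution of $-U''=\theta^2U$ on $\R^+$ with $U'(j^-)=b\,U'(j^+)$. It is determined by its values at the integers, and these satisfy $b\,U(j+1)+U(j-1)=2\sqrt b\,U(j)$. Thus $U(j)=b^{-j/2}(A+Bj)$ for some $A,B$, and we write $U=[A,B]$. With $\omega=\theta/(\sqrt b\sin\theta)$, a direct computation gives
\begin{equation}\label{lin}
[A,B]'(0)=\omega\Big(B-\frac{b-1}{b+1}A\Big),\qquad W\big([A,B],[\tilde A,\tilde B]\big)\equiv\omega\,(B\tilde A-A\tilde B).
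\end{equation}

The profiles $X/M$ and $Y/M$ converge to $[A,B]$ and $[A,\tilde B]$, with $A>0$. By \eqref{XYZ} and \eqref{lin},
\[
b^{-1/2}B\le\tilde B\le B,\qquad B+b\tilde B=(b-1)A .
\]
In particular $B>0$. We now divide $u,X,Y,Z$ by $BM$ and keep the same names. The equation becomes $-u''+\lambda u=\kappa u^{p-1}$, where $\kappa=(BM)^\eps$ is bounded and $\kappa-\lambda\to\lambda_1$. The right side of \eqref{W} acquires the factor $\kappa$. The limits of $X,Y,Z$ are
\[
\bar X=[a,1],\qquad\bar Y=[a,r],\qquad\bar Z=b^{-1/2}[a+1,1],
\]
where $b^{-1/2}\le r\le1$ and $a=(1+br)/(b-1)$.

\medskip\noindent\emph{Step 2: the distribution of the $L^p$ norm.}
Put $\Pi=\int_0^\infty\rho X^p$, and let $m$ be the probability measure $\Pi^{-1}\rho X^p\,dt$. Since $\int_0^\infty\rho\bar X^2=\infty$, Fatou's lemma gives $\Pi\to\infty$. So $m([0,T])\to0$ for every fixed $T$. In what follows $T\ge2$ is an integer.

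By Lemma \ref{wr}, $Z/X$ is nonincreasing. Also $\bar Z(T)/\bar X(T)\to b^{-1/2}$ as $T\to\infty$. Hence $m\{Z/X>b^{-1/2}+\delta\}\to0$ for every $\delta>0$. On the other hand, $0<Z/X\le1$ and
\[
\int(Z/X)^p\,dm=b^{-1}m([1,\infty))\to b^{-1}.
\]
These facts together imply that
\begin{equation}\label{prob}
m\big\{|Z/X-b^{-1/2}|>\delta\big\}\to0\qquad\forall\delta>0 .
\end{equation}
By \eqref{W},
\[
W(X,Z)(0)=\kappa\eps\Pi\int\frac ZX\cdot\frac{1-(Z/X)^\eps}\eps\,dm .
\]
The left side tends to $\omega b^{-1/2}$ by \eqref{lin}. The function $s(1-s^\eps)/\eps$ tends to $s\log(1/s)$ uniformly on $[0,1]$. So the integral tends to $b^{-1/2}h$ by \eqref{prob}, and
\begin{equation}\label{Lambda}
\kappa\eps\Pi\to\omega/h .
\end{equation}

\medskip\noindent\emph{Step 3: $r=b^{-1/2}$.}
Let $D=(X-Y)/(X'(0)-Y'(0))\ge0$. It satisfies $D(0)=0$, $D'(0)=1$ and the jump conditions. It also solves a linear equation $-D''=qD$, where $q\to\theta^2$ locally uniformly. Hence $D\to\bar D=[0,1/\omega]$ locally uniformly.

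The function $\Psi(s)=s\log(1/s)/(1-s)$, with $\Psi(1)=1$, is increasing on $(0,1]$. Since $1-s^\eps\le\eps\log(1/s)$,
\[
XY(X^\eps-Y^\eps)\le\eps X^{p-1}\Psi(Y/X)\,(X-Y).
\]
We insert this in \eqref{W} and use $W(X,Y)(0)=X(0)(X'(0)-Y'(0))$. This gives
\begin{equation}\label{X0}
X(0)\le\kappa\eps\Pi\int\Psi(Y/X)\,\frac DX\,dm .
\end{equation}
The contribution of $[0,T]$ to the right side tends to zero.

For $t\ge T$ we have $\Psi(Y/X)\le\Psi(Y(T)/X(T))$, because $Y/X$ is nonincreasing. Next apply Lemma \ref{wr} to $X\ge X(\cdot+1)\ge Y(\cdot+1)$, recalling that $X$ is strictly decreasing on $[1,\infty)$. For $t\ge T$ it yields
\[
D(t)\le K_T\big(X(t-1)-X(t)\big),\qquad K_T=\frac{D(T)}{X(T-1)-X(T)} .
\]
By H\"older's inequality,
\[
\int_{[T,\infty)}\frac{X(t-1)}{X(t)}\,dm\le\Big(\frac1\Pi\int_T^\infty\rho(t)X(t-1)^p\,dt\Big)^{1/p}\le b^{1/p}.
\]
Hence $\int_{[T,\infty)}(D/X)\,dm\le K_T(\sqrt b-1+o(1))$. Passing to the limit in \eqref{X0} and using \eqref{Lambda}, we obtain
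\[
a\le\frac\omega h\,\Psi\Big(\frac{a+rT}{a+T}\Big)\,\frac{(\sqrt b-1)\,T/\omega}{\sqrt b\,(a+T-1)-(a+T)} .
\]
Letting $T\to\infty$ gives
\begin{equation}\label{rineq}
\frac{1+br}{b-1}\le\frac{\Psi(r)}h .
\end{equation}
For $r=1$ this reads $\coth h\le1/h$, which is false. For $r=e^{s-h}$ with $0<s<h$, we have
\[
\frac{(1+br)(1-r)}r=2e^h(\sinh h-\sinh s),\qquad b-1=2e^h\sinh h .
\]
Then \eqref{rineq} becomes $\sinh s\ge\frac sh\sinh h$, which is false by strict convexity. Therefore $r=b^{-1/2}$.

\medskip\noindent\emph{Step 4: conclusion.}
We now have $a=1/(\sqrt b-1)$ and $\bar Y=\bar Z$. So the limit of $u$ is even with respect to a reflection of $\T$ about the midpoint of $[v,w]$. The ratio $Y/X$ is nonincreasing, it is at least $Z/X$, and $\bar Y(T)/\bar X(T)\to b^{-1/2}$. Hence \eqref{prob} also holds for $Y/X$, and
\begin{equation}\label{half}
b\int_0^\infty\rho Y^p=b\,\Pi\int(Y/X)^p\,dm=(1+o(1))\Pi .
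\end{equation}

Let $\chi=[-1/(\sqrt b+1),1]$. Since $\chi(0)=-\chi(1)$, we have $\chi(1/2)=0$. By \eqref{lin}, $W(\chi,\bar X)=\omega/\sinh h$. On the half of $\T$ containing $w$, define $\eta=(\chi/\bar X)(\min\{t,T\})$, where $t\ge1/2$ is the distance from $v$. Extend $\eta$ to $\T$ as an odd function. Outside a compact set, $\eta=\pm\eta_T$, where $\eta_T=\chi(T)/\bar X(T)>0$.

Choose the constant $c$ so that $\int_\T u^p(\eta-c)=0$, and apply \eqref{second} to $\varphi=u(\eta-c)$. After using the equation for $u$, this becomes
\[
\int_\T u^2\eta'^2\ge\kappa\eps\int_\T u^p(\eta-c)^2 .
\]
Since $\rho\bar X^2(\chi/\bar X)'=W(\chi,\bar X)$, the left side tends to $2\omega\eta_T/\sinh h$.

By \eqref{half}, the integral of $u^p$ over each of the two sets $\{\eta=\pm\eta_T\}$ is $(1+o(1))\Pi$. Moreover $(\eta_T-c)^2+(\eta_T+c)^2\ge2\eta_T^2$. By \eqref{Lambda}, the lower limit of the right side is therefore at least $2\omega\eta_T^2/h$. We conclude that $h\ge\eta_T\sinh h$. As $T\to\infty$ we have $\eta_T\to1$, so $h\ge\sinh h$, a contradiction.

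Hence, for $p$ close to $2$, every ground state of mass at most $\bar\mu$ is of type (V).
\end{proof}

\end{document}
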